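\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\sh}{\mathsf h}
\newcommand{\sm}{\mathsf m}
\newcommand{\fd}{\mathfrak d}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title[Eulerian orientations in arbitrary genus]{Eulerian orientations and the six-vertex model\\ on maps of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count quartic maps of any genus equipped with an Eulerian orientation, with an arbitrary weight $\gamma$ on alternating vertices. We express their generating function in terms of Jacobi theta functions, with a closed formula on the torus, and find the asymptotics of its coefficients for all $\gamma\ge0$. We then turn to maps with unrestricted degrees. The bijection that reduces this problem to the quartic one on the sphere fails in positive genus, but we prove that its defect is negligible. This gives the asymptotic number of Eulerian orientations in every genus.
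\end{abstract}
\maketitle

\section{Introduction}

The six-vertex model on a random lattice, studied by Kostov \cite{Kos} and Zinn-Justin \cite{ZJ}, asks for the number of quartic maps with an \emph{Eulerian orientation}, in which as many edges enter each vertex as leave it. Let $Q_g\equiv Q_g(t,\gamma)$ count these objects on the orientable surface of genus $g$, rooted at an edge, with a weight $t$ per vertex and $\gamma$ per \emph{alternating} (in, out, in, out) vertex. Thus
\[
Q_0=(2\gamma+2)t+(9\gamma^2+16\gamma+10)t^2+\cdots,\qquad
Q_1=2t+(\gamma^2+24\gamma+30)t^2+\cdots.
\]
Bousquet-M\'elou, Elvey Price and Zinn-Justin \cite{BEZ} expressed $Q_0$ in terms of theta functions; a complete proof is in \cite{EZ}. The companion problem with unrestricted degrees was raised in \cite{BBDP} and solved in \cite{BEZ,BE20}, through a bijection with the case $\gamma=0$. These results have since been refined \cite{BE25} and partly explained bijectively \cite{ADS}.

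All of this concerns the sphere. In higher genus, topological recursion provides a general framework for matrix models of this kind \cite{BEO}, and physics predicts their critical behaviour \cite{Dal,Kos}. We do not know of a published closed form for $Q_g(t,\gamma)$, nor of asymptotic results for unrestricted degrees. Here we treat both problems in every genus.

\begin{Theorem}\label{thm:gen}
Fix $g\ge0$. The number of Eulerian orientations of maps of genus $g$ with $n$ edges and unrestricted degrees, rooted at an edge, is asymptotic to
\[
e_g\left(\frac{n\log n}{\pi}\right)^{2g-2}(4\pi)^n,
\qquad\text{where}\qquad
\sum_{g\ge0}e_gz^{2g}=\frac{z^2}{4\sin z\,\sin(z/4)}.
\]
On the torus, it is asymptotic to $\frac{17}{96}(4\pi)^n$.
\end{Theorem}

More generally, let $G_g(t,\gamma)$ count rooted maps of genus $g$ with an Eulerian \emph{partial} orientation, with a weight $t$ per edge and $\gamma$ per undirected edge. The root edge may be in any of its three states, so Theorem~\ref{thm:gen} is about $\frac12G_g(t,0)$. As in \cite{BEZ}, write $\gamma=-2\cos2\alpha$ and
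\[
\vt(z)=2q^{1/8}\sin z\prod_{n\ge1}(1-2q^n\cos2z+q^{2n})(1-q^n),
\]
and define the series $q=t+O(t^2)$ by
\begin{equation}\label{tq}
t=\frac{\cos\alpha}{64\sin^3\alpha}\left(\frac{\vt''(\alpha)}{\vt'(\alpha)}-\frac{\vt(\alpha)\vt'''(\alpha)}{\vt'(\alpha)^2}\right),
\end{equation}
taking a limit when $\gamma=2$.

\begin{Theorem}\label{thm:asy}
Fix $g\ge0$ and $\gamma\ge0$. Then $[t^n]G_g\sim[t^n]Q_g$, and these numbers behave as follows.

\noindent{\rm(i)} If $\gamma\le2$, take $\alpha\in[\pi/4,\pi/2]$ and $\beta=\pi-2\alpha$. Then
\[
[t^n]Q_g\sim\frac{2C_g}{(4\pi\alpha)^{2g-1}}\,(n\log n)^{2g-2}\,t_c^{-n},
\]
where
\[
\sum_{g\ge0}C_gz^{2g}=\frac{\pi z}{\sin\pi z}\,\frac{\alpha z}{\sin\alpha z},
\qquad
t_c=\frac{\sin\beta}{2(\gamma+2)^2\beta}\quad(t_c=1/32\text{ if }\gamma=2).
\]
{\rm(ii)} If $\gamma>2$, let $q_c$ be the least positive critical point of the function $t(q)$ in \eqref{tq}. Put $t_c=t(q_c)$ and $\kappa=-q_c^2t''(q_c)/2$. Then $\kappa>0$ and
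\[
[t^n]Q_g\sim\frac{-2u_g}{\Gamma\big(\frac{5g-1}2\big)}\left(\frac{\kappa n^5}{t_c}\right)^{(g-1)/2}t_c^{-n},
\]
where $u=\sum_gu_gz^{(1-5g)/2}$ is the formal solution of $u^2-u''/6=z$ with $u_0=1$.
\end{Theorem}

These estimates rest on an exact solution, which extends Theorem~3 of \cite{BEZ} to all surfaces.

\begin{Theorem}\label{thm:theta}
Let $\gamma\ne\pm2$. For every $g$, the series $Q_g$ is an effectively computable rational function, with coefficients in $\mathbb Q(\tan\alpha)$, of
\[
\frac{\vt'(\alpha)}{\vt(\alpha)},\quad\frac{\vt''(\alpha)}{\vt(\alpha)},\quad\frac{\vt'''(\alpha)}{\vt(\alpha)},\quad\frac{\vt'''(0)}{\vt'(0)},\quad\frac{\vt^{(5)}(0)}{\vt'(0)}.
\]
It satisfies an algebraic differential equation in $t$ of order at most $4$. On the torus,
\[
Q_1=-\frac t{12}\,\frac d{dt}\log\left(\frac{\vt'(0)^6\,\vt(\alpha)^3}{t^2\,\vt'(\alpha)}\;q\frac{dt}{dq}\right).
\]
\end{Theorem}

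In Section~\ref{sec:bij} we describe what remains of the planar bijection on a surface. In Section~\ref{sec:matrix} we reduce the matrix integral to two difference equations, which we solve in Section~\ref{sec:theta} to prove Theorem~\ref{thm:theta}. The estimates for $Q_g$ are proved in Section~\ref{sec:quartic} and transferred to $G_g$ in Section~\ref{sec:general}.

\section{From quartic to general Eulerian orientations}\label{sec:bij}

Unrooted objects are always counted with weight $1/|\mathrm{Aut}|$. Let $F_g$ count unrooted quartic Eulerian orientations, so that $Q_g=2t\partial_tF_g$. The \emph{excess} of a vertex is its out-degree minus its in-degree.

A partial orientation gives each directed edge of the dual map an \emph{increment}: $\pm1$ according to the direction of the edge that it crosses, or $0$ if that edge is undirected. The orientation is Eulerian when the increments sum to zero around each dual face. They are then locally the differences of integer \emph{labels}. We call the orientation \emph{exact} if labels exist globally, and let $H_g$ be the contribution of exact orientations to $F_g$.

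We apply the rule of Miermont \cite{Mie} and Ambj\o rn and Budd \cite{AB} without assuming exactness. Take the quadrangulation dual to a quartic Eulerian orientation, and call its edges black. In each face, two sides descend in the clockwise direction. Join their initial corners by a red edge. This edge has increment $0$ if the face is dual to an alternating vertex, and $\pm1$ otherwise.

\begin{Lemma}\label{lem:faces}
Each face of the red graph is either a disc around which the increments sum to $0$, or an annulus on whose boundaries they sum to $\ell$ and $-\ell$, for some \emph{period} $\ell\ge1$. Given the increments on the boundary, a disc can be filled with black edges in one way, and an annulus in at most $\ell$ ways. An annulus gives rise to a simple black cycle of length at most $\ell$ whose increments all equal $-1$.
\end{Lemma}

\begin{proof}
The red edges cut each quadrangle into two half-faces. Every half-face has one black side that descends clockwise, and every black edge plays this role once. Hence a red face, punctured at the local minima that it contains, has Euler characteristic $0$. It is therefore a disc with one puncture or an annulus with none. We work in its universal cover.

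Around a vertex, red edges alternate with descending black edges. So each red corner $v$ emits one black edge, which ends at a red corner or at the puncture; call this end $s(v)$. Orient each boundary so that the half-face along the edge from $v$ to the next corner $v^+$ has $v\,s(v)$ as its descending side. This half-face shows that
\begin{equation}\label{succ}
s(v)=s^j(v^+),\qquad j=1+\mathrm{label}(v^+)-\mathrm{label}(v)\in\{0,1,2\}.
\end{equation}
By iteration, $s(v)$ is the first later corner with a smaller label, if there is one. Otherwise we call $v$ \emph{free}, and $s(v)$ lies on the $s$-orbit of every later corner. In particular, free corners of one boundary with equal labels have the same image.

If a boundary has sum $0$, its free corners are those of minimal label. Their common image is invariant under deck transformations, so it is the puncture. The face is then a disc, and its filling is determined.

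In an annulus, the labels therefore drift upwards along one boundary and downwards along the other, which has no free corner. On the ascending boundary, each label $a+1$ is carried by some free corners. Their image $z_a$ satisfies $s(z_a)=z_{a-1}$. Some black edge crosses the annulus, so one $z_a$ lies on the descending boundary, and then by periodicity all of them do. Thus $z_a$ is the first corner of label $a$ on that boundary. The filling is now determined by the offset between the labels of the two boundaries, taken modulo $\ell$. The $z_a$ project to a closed descending walk of length $\ell$, which contains a simple cycle.
\end{proof}

Let $W_{g,j}$ count unrooted oriented maps of genus $g$ with $j$ sources and $j$ sinks of degree $1$, called \emph{leaves}. All other vertices are quartic, have excess $0$, and are weighted as before. Thus $W_{g,0}=F_g$.

\begin{Proposition}\label{prop:bij}
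Let $\gamma\ge0$. The series $Q_g-G_g$ counts the rooted quartic orientations whose red graph has an annular face. In particular $2t\partial_tH_g\le G_g\le Q_g$ coefficientwise.

Moreover, the partial orientations of genus $g$ with $n\ge2$ edges, with $j$ sources and $j$ sinks of degree $1$, and with excess $0$ elsewhere, have total weight at most $[t^{n-j}]W_{g,j}$.
\end{Proposition}

\begin{proof}
The rule for filling a disc applies to any face with increments in $\{0,\pm1\}$ and sum $0$, and it creates the half-faces described by \eqref{succ}. The two half-faces along an edge form a quadrangle in which that edge is the red one. So Eulerian partial orientations correspond bijectively to quadrangulations with no annulus.

For the second claim, fill all dual faces except the $2j$ loops dual to the sources and sinks, and erase the red edges. We get quadrangles, $j$ faces of degree $1$ and $j$ faces of degree $3$. The red edges can be recovered from the clockwise descending sides. Now dualise, and attach a leaf to each vertex of degree $3$, by a fixed rule that makes it non-alternating with excess $0$.
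\end{proof}

\section{The matrix integral at finite $N$}\label{sec:matrix}

Put $c=\gamma+2$ and $\gamma=\omega^2+\omega^{-2}$, with $\sqrt c=\omega+\omega^{-1}$. Let $X_i$, for $i\in\mathbb Z/k\mathbb Z$, be $N\times N$ matrices with independent standard complex Gaussian entries. Consider the formal series in $\hbar$
\[
Z_N^{(k)}=\mathbb E\exp\Big(\frac\hbar2\sum_i\tr\big(\omega X_iX_i^\dagger+\omega^{-1}X_{i-1}^\dagger X_{i-1}\big)^2\Big).
\]
By Wick's formula, its logarithm counts quartic Eulerian orientations with labels modulo $k$, with a weight $N$ per face. Hence
\begin{equation}\label{wick}
\log Z_N^{(1)}=\sum_gN^{2-2g}F_g(N\hbar),\qquad
\lim_{k\to\infty}\frac1k\log Z_N^{(k)}=\sum_gN^{2-2g}H_g(N\hbar).
\end{equation}

The first step follows \cite{Kos,KKN}. We linearise each square with a Gaussian Hermitian matrix and integrate out $X_i$. This gives a factor $\prod_{p,r}K(a_p,a'_r)$, where $a$ and $a'$ are the spectra of two consecutive Hermitian matrices and
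\[
K(a,a')=\big(1-\sqrt\hbar\,(\omega a+\omega^{-1}a')\big)^{-1}.
\]
View $K$ as an integral operator for the standard Gaussian measure, acting on series in $\sqrt\hbar$ with coefficients polynomial in $a$. Cauchy's determinant absorbs the Vandermonde factors, and we obtain
\begin{equation}\label{fredholm}
Z_N^{(k)}\prod_{n<N}(n!\,\hbar^n)^k=\tr{\textstyle\bigwedge^N}K^k.
\end{equation}

Instead of letting $N\to\infty$, we diagonalise $K$. In the orthonormal Hermite basis,
\[
K_{mn}=\hbar^{(m+n)/2}\big(\omega^{m-n}(m+n)!/\sqrt{m!\,n!}+O(\hbar)\big).
\]
As $\det((m+n)!)_{m,n<N}=\prod_{n<N}n!^2$, we can write $K=(1+\mathsf l)\,\mathsf d\,(1+\mathsf u)$. Here $\mathsf d$ is diagonal with $\mathsf d_n\sim n!\,\hbar^n$, and $\mathsf l,\mathsf u$ are strictly lower and upper triangular with entries $O(\hbar^{|m-n|/2})$. Conjugation by $(1+\mathsf l)(1+\mathsf u)^{-1}$ gives a matrix of the same form in which the bounds on $\mathsf l$ and $\mathsf u$ gain a factor $\hbar$, because those on $\mathsf{dld}^{-1}$, $\mathsf d^{-1}\mathsf{ud}$, $\mathsf{lu}$ and $\mathsf{ul}$ do. By iteration, $K$ is diagonalised by a matrix with entries $O(\hbar^{|m-n|/2})$, and has eigenvalues $\lambda_n\sim n!\,\hbar^n$. From now on, matrix entries refer to the eigenbasis. All sums converge formally.

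Let $\xi$ be multiplication by $1-\sqrt{c\hbar}\,a$, and put $y_n=\xi_{nn}$. Define
\[
h(r)=\frac r{1+\gamma r+r^2},\qquad h_1(r)=rh'(r),\qquad h_2(r)=\frac{1+r}{1-r}\,h(r).
\]
Under $r\mapsto1/r$, the function $h$ is even while $h_1$ and $h_2$ are odd.

\begin{Lemma}\label{lem:spec}
Write $r_{mn}=\lambda_m/\lambda_n$, and let a dot denote $2\hbar\partial_\hbar$. For all $n\ge0$,
\begin{gather}
c\sum_my_mh(r_{mn})=1,\qquad \sum_{m\ne n}y_my_nh_1(r_{mn})=\hbar,\label{AB}\\
y_n=1-c\hbar\,(1+\dot\lambda_n/\lambda_n),\qquad \sum_{m\ne n}y_my_nh_2(r_{mn})=\hbar\,(y_n-\dot y_n).\label{CD}
\end{gather}
\end{Lemma}

\begin{proof}
We have $\omega\xi K+\omega^{-1}K\xi=\sqrt c\,\Pi$, where $\Pi$ is the projection on constants. This is the rank one condition of the Ruijsenaars--Schneider system \cite{RS}. Writing $\Pi_{mn}=v_m\bar v_n$, we get
\begin{equation}\label{cauchy}
\xi_{mn}=\frac{\sqrt c\;v_m\bar v_n}{\omega\lambda_n+\omega^{-1}\lambda_m},\qquad
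v_n\bar v_n=\lambda_ny_n,\qquad \xi_{mn}\xi_{nm}=c\,y_my_nh(r_{mn}).
\end{equation}
Let $\partial=d/da$. Integration by parts gives $\partial K=\omega^2K(a-\partial)$, that is,
\[
\partial_{mn}=\frac{\omega^2\lambda_m}{\lambda_n+\omega^2\lambda_m}\,a_{mn},\qquad\text{where}\quad a_{mn}=\frac{\delta_{mn}-\xi_{mn}}{\sqrt{c\hbar}}.
\]
Substituting this into $\partial\Pi=0$ and into $[\partial,a]_{nn}=1$ gives \eqref{AB}.

Next, the kernel satisfies $\dot K=(c\hbar)^{-1/2}(\partial_a+\partial_{a'})K-K$. As operators,
\[
\dot K=(c\hbar)^{-1/2}\big([\partial,K]+Ka\big)-K.
\]
For any variation of $K$ and any fixed operator $O$, first order perturbation theory gives
\begin{equation}\label{pert}
\dot\lambda_n=\dot K_{nn},\qquad (O_{nn})^{\textstyle\cdot}=\sum_{m\ne n}\frac{O_{nm}\dot K_{mn}+\dot K_{nm}O_{mn}}{\lambda_n-\lambda_m}.
\end{equation}
With $O=a$, these two identities are \eqref{CD}.
\end{proof}

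We now make the index continuous. Given series $y(t)$ and $\rho(t)$ in $t$ and $\hbar$, put
\[
J_i[y](t)=\sum_{p,r\ge0}y\big(t-(p+\tfrac12)\hbar\big)\,y\big(t+(r+\tfrac12)\hbar\big)\;h_i\Big(\prod_{j=-p}^r\rho(t+j\hbar)\Big)\qquad(i=1,2).
\]
Let $\cS=\sinh(\hbar\partial_t/2)/(\hbar\partial_t/2)$.

\begin{Proposition}\label{prop:system}
There is a unique pair $y,\rho\in\mathbb Q[\gamma][[t,\hbar]]$, with constant terms $1$ and $0$, such that
\begin{equation}\label{system}
y(t)+c\sum_{k\ge1}\sum_\pm y(t\pm k\hbar)\,h\Big(\prod_{j=1}^k\rho\big(t\pm(j-\tfrac12)\hbar\big)\Big)=1,\qquad J_1[y]=t.
\end{equation}
Both series are even in $\hbar$. The series $R=t-ct^2-2c\sum_g\hbar^{2g}t^{3-2g}\partial_tH_g$ satisfies
\begin{equation}\label{R}
\partial_tR=\cS^{-1}y,\qquad(3-2\hbar\partial_\hbar)R=2t\,\cS^{-1}y+J_2[y].
\end{equation}
Moreover, with a sum over all integer partitions $\nu$,
\begin{equation}\label{B}
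\sum_g\hbar^{2g-2}t^{2-2g}(F_g-H_g)=\log B,\qquad B=\sum_\nu\prod_{(i,j)\in\nu}\rho\big(t+(j-i)\hbar\big).
\end{equation}
Finally, with $\sigma=-\cS^{-1}\log\rho$,
\begin{equation}\label{F}
\partial_t^2\sum_g\hbar^{2g}t^{2-2g}F_g=-\cS^{-1}\sigma-\cS^{-2}\log t+\hbar^2\partial_t^2\log B.
\end{equation}
\end{Proposition}

\begin{proof}
In each total degree, the second equation of \eqref{system} determines $\rho$, and then the first determines $y$. Evenness follows from uniqueness. Since $J_1[y]$ is $\rho$ times a unit, $\rho$ is $t$ times a unit.

Consequently, on specialising the first equation at $t=(n+\frac12)\hbar$ and the second at $t=N\hbar$, all terms that would involve a negative index vanish. What remains is \eqref{AB}, with its second equation summed over $n<N$. That discrete system also has a unique solution, by the same induction. So $y_n=y((n+\frac12)\hbar)$ and $\lambda_n/\lambda_{n-1}=\rho(n\hbar)$.

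It suffices to check the remaining identities at $t=N\hbar$ for all $N\ge1$. By \eqref{wick} and \eqref{fredholm},
\begin{equation}\label{Hsum}
\sum_gN^{2-2g}H_g(N\hbar)=\sum_{n<N}\log\frac{\lambda_n}{n!\,\hbar^n}.
\end{equation}
Summing \eqref{CD} over $n<N$ now gives $R=\hbar\sum_{n<N}y_n$, and then \eqref{R}. For $k=1$, the right side of \eqref{fredholm} is $\sum_\nu\prod_{i=1}^N\lambda_{N-i+\nu_i}$, which gives \eqref{B}. The second difference of \eqref{Hsum} in $N$ is $\log(\rho/t)$, which gives \eqref{F}.
\end{proof}

\section{Solution in terms of theta functions}\label{sec:theta}

\subsection*{Arbitrary genus}
Let $q=e^{-\eps}$ be the value of $\rho$ at $\hbar=0$; we shall see that it satisfies \eqref{tq}. Write $y=\sum\hbar^{2g}y^{[g]}$ and $\sigma=\sum\hbar^{2g}\sigma^{[g]}$, so that $\sigma^{[0]}=\eps$. Put $D=q\,d/dq$ and
\[
S_j=\sum_{k\in\mathbb Z}k^jh(q^k)\quad(j\text{ even}),\qquad S_j=\sum_{k\ge1}k^jh_2(q^k)\quad(j\text{ odd}),\qquad A=cS_0.
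\]
Let $\cJ$ be the algebra generated by the $S_j$, the Eisenstein series $E_2,E_4,E_6$, and their $D$-derivatives. Put $T=Dt$ and $\cK=\cJ[1/A,1/T]$. We claim that
\begin{equation}\label{inK}
y^{[g]},\ \sigma^{[g]},\ Q_g\in\cK\quad(g\ge1),\qquad t,\ t^2Q_0\in\cK.
\end{equation}

At order $\hbar^0$, the system \eqref{system} gives
\begin{equation}\label{order0}
y^{[0]}=1/A,\qquad t=\frac{DA}{2cA^2}.
\end{equation}
So $\cK$ is closed under $\partial_t=T^{-1}D$. Note that $\rho(t)=\exp\big(-\frac1\hbar\int_{t-\hbar/2}^{t+\hbar/2}\sigma\big)$, so the products in \eqref{system} are exponentials of single integrals of $\sigma$.

Apply Taylor's formula. In the first equation, only the sums $\sum_{k\in\mathbb Z}k^jD^ih(q^k)$ appear, and they vanish for odd $j$. In $J_1$ and $J_2$, group the terms with $p+r+1=k$. For a given midpoint $(r-p)/2$, the product of the two $y$'s is even in $k$ and the integral of $\sigma$ is odd in $k$. The sum of a polynomial over the $k$ midpoints is odd in $k$. Hence only the series $D^iS_j$ appear here too.

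The coefficient of $\hbar^{2g}$ in \eqref{system} is thus a linear system for $(y^{[g]},\sigma^{[g]})$, whose right side lies in $\cK$ by induction. Its determinant is
\[
\frac{2(DA)^2-AD^2A}{2cA^2}=-AT.
\]
So $y^{[g]},\sigma^{[g]}\in\cK$. As $3-4g\ne0$, equation \eqref{R} shows that all coefficients of $R$ lie in $\cK$.

It remains to treat $B$. Let $p_r(\nu)=\sum_i\big((\nu_i-i+\frac12)^r-(\frac12-i)^r\big)$, and let $\langle\cdot\rangle$ be the average over partitions with weights proportional to $q^{|\nu|}$. Then
\begin{equation}\label{bracket}
B=\prod_{n\ge1}\frac1{1-q^n}\;\Big\langle\exp\Big(-(\sigma-\eps)p_1-\sum_{r\ge2}\frac{p_r}{r!}(\hbar\partial_t)^{r-1}\sigma\Big)\Big\rangle.
\end{equation}
We use the theorem of Bloch and Okounkov \cite{BO}: \emph{if $\hat p_r=p_r+r!\,[z^r]\frac1{2\sinh(z/2)}$, then $\langle\hat p_{r_1}\cdots\hat p_{r_m}\rangle$ is a polynomial in $E_2,E_4,E_6$ with rational coefficients, homogeneous of weight $\sum(r_i+1)$.} With \eqref{B}, it shows that $F_1-H_1=-\sum\log(1-q^n)$, and that $F_g-H_g\in\cK$ for $g\ge2$. This proves \eqref{inK}, including when $\gamma=2$.

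Now let $\gamma\ne\pm2$. Let $\zeta=\vt'(\alpha)/\vt(\alpha)$, and let $\wp=-\partial_\alpha\zeta-E_2/3$ be the Weierstrass function with periods $\pi$ and $i\eps/2$, evaluated at $\alpha$. We have
\[
h(r)=\sum_{m\ge1}\frac{\sin2m\alpha}{\sin2\alpha}r^m,\qquad h_2(r)=\sum_{m\ge1}\frac{\sin^2m\alpha}{\sin^2\alpha}r^m.
\]
Compare this with the Taylor expansion in $z$ of Kronecker's identity
\begin{equation}\label{kron}
\frac{\vt'(0)\,\vt(z+\alpha)}{\vt(z)\,\vt(\alpha)}=\cot z+\cot\alpha+4\sum_{k,m\ge1}q^{km}\sin(2kz+2m\alpha).
\end{equation}
We find that $A=\zeta\tan\alpha$, and that each $S_j$ is a polynomial in $\zeta,\wp,\wp',E_2,E_4$; the Weierstrass equation eliminates $E_6$. These five series generate the same algebra as the five ratios of Theorem~\ref{thm:theta}. By the heat equation $D\vt=-\vt''/8$, this algebra is closed under $D$, and \eqref{order0} becomes \eqref{tq}. Its fraction field has transcendence degree at most $5$, and contains $t$ and all derivatives of $Q_g$. This proves the first two statements of Theorem~\ref{thm:theta}.

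\subsection*{The torus}
Regard $S_j$, $f=1/A$ and $\tau=DA/(2cA^2)$ as functions of $\eps$, and denote their derivatives by primes. With these functions evaluated at $\sigma$, the system \eqref{system} reads, up to $O(\hbar^4)$,
\begin{align*}
1/c&=yS_0+\hbar^2\big(\tfrac12y_{tt}S_2+\tfrac12y_t\sigma_tS_2'+\tfrac16y\sigma_{tt}S_2'+\tfrac18y\sigma_t^2S_2''\big),\\
-2t&=y^2S_0'+\hbar^2\big(\tfrac14(yy_{tt}-y_t^2)S_2'+\tfrac1{24}y^2\sigma_{tt}S_2''+\tfrac1{24}\partial_t^2(y^2S_2'-y^2S_0')\big).
\end{align*}
Eliminating $y$ gives
\begin{equation}\label{reduced}
t=\tau(\sigma)+\hbar^2\big(2\sm(\sigma)\sigma_{tt}+\sm'(\sigma)\sigma_t^2-\tfrac1{24}\partial_t^2\tau(\sigma)\big)+O(\hbar^4),
\end{equation}
where $\sm=-\frac14f'^2S_2-\frac16ff'S_2'-\frac1{48}f^2S_2''$.

To evaluate $\sm$, give $\zeta,\wp,\wp',\wp''$ the weights $1,2,3,4$, and let $\fd$ act as $4D-wE_2/3$ in weight $w$. The heat equation gives
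\begin{gather*}
\fd\zeta=\zeta\wp+\tfrac12\wp',\qquad \fd\wp=2\wp^2-\tfrac23\wp''-\zeta\wp',\qquad \fd\wp'=-3\wp\wp'-\zeta\wp'',\\
\fd\wp''=-2\wp\wp''-3\wp'^2-12\zeta\wp\wp',\qquad \tfrac43DE_2=\tfrac19E_2^2-\wp^2+\tfrac16\wp''.
\end{gather*}
From these rules we first obtain
\begin{equation}\label{Omega}
\Omega:=-32cAT=\zeta\wp'+\wp''+\frac{3\wp\wp'}\zeta+\frac{\wp'^2}{2\zeta^2}.
\end{equation}
By \eqref{kron}, $S_2=-(\zeta^3-3\zeta\wp-\wp')/(24\sin2\alpha)$. The same rules then give
\begin{align*}
96\,\zeta^3\Omega\,\sm/T&=\wp'\zeta^6+2\wp''\zeta^5+18\wp\wp'\zeta^4+(7\wp'^2+6\wp\wp'')\zeta^3\\
&\qquad+(9\wp^2+4\wp'')\wp'\zeta^2+9\wp\wp'^2\zeta+\wp'^3\\
&=(\zeta^3+\wp\zeta+\wp')\,\zeta^2\Omega-\zeta^3\fd\Omega.
\end{align*}
Put
\[
\Theta=\frac{\vt(\alpha)}{\vt'(0)\sin\alpha}=\prod_{k\ge1}\frac{1+\gamma q^k+q^{2k}}{(1-q^k)^2}.
\]
Since $4D\log(\Theta^2/\zeta^2)=-\zeta^2-\wp-\wp'/\zeta-\frac43E_2$, we conclude that
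\begin{equation}\label{m}
24\,\sm=-T\,D\log(T\Theta^2/A).
\end{equation}

Equation \eqref{reduced} gives $\sigma^{[1]}=-\partial_t(\sm\eps_t^2)$. Inserting this into \eqref{F}, and using \eqref{B}, we find
\[
H_1=-\frac1{24}\log\frac{q\,T\,\Theta^2}{t^2A}
\]
up to an affine function of $t$. That function vanishes, because both sides are $O(t^2)$. On the left, an exact orientation has at least two faces, hence on the torus at least two vertices. On the right, $qT/t^2$ and $\Theta^2/A$ are both $1+O(q^2)$. Adding $-\sum\log(1-q^n)$ completes the proof of Theorem~\ref{thm:theta}.

\section{The number of quartic Eulerian orientations}\label{sec:quartic}

From now on $\gamma\ge0$. Then $A>0$ for $0<q<1$.

\subsection*{The dominant singularity}
Let $\zeta_2,\zeta_3,\zeta_4$ be the logarithmic derivatives at $\alpha$ of the other three Jacobi theta functions. They are the numbers $\zeta+\frac12\wp'/(\wp-e)$, where $e$ runs over the values of $\wp$ at the half-periods. So \eqref{Omega} factorises:
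\[
\Omega=\wp'\,\zeta_2\zeta_3\zeta_4/\zeta^2.
\]

Suppose $\gamma<2$. By the product formulas, each $\zeta_i/\sin2\alpha$ is a sum of terms of one sign, so $T\ne0$ on $(0,1)$. This remains true at $\gamma=2$, since $\wp'\zeta_2$, $\zeta_3/\zeta$ and $\zeta_4/\zeta$ have non-zero limits as $\alpha\to\pi/2$. For $\gamma\le2$ we set $q_c=1$.

Suppose $\gamma=2\cosh\eps_0>2$, so that $\alpha=\pi/2+i\eps_0/2$. Then $\Omega$ is negative for small $q$, and equals $\wp''(\pi/2)>0$ at $q=e^{-\eps_0}$. Hence $T$ has a least positive zero $q_c<e^{-\eps_0}$. This zero is simple. Indeed, at $q_c$ the point $\alpha$ is not a half-period, since otherwise $\Omega=\wp''\ne0$. So the $\zeta_i$ are distinct and exactly one of them vanishes. By the heat equation, $8D\zeta_i$ is then the value of $\wp'$ at $\alpha$ plus a half-period, which is non-zero. In particular $\kappa>0$.

In both cases, $\Theta$ and the elements of $\cJ$ are holomorphic for $|q|<q_c$, and $t$ increases from $0$ to a limit $t_c$ as $q$ runs from $0$ to $q_c$.

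\begin{Lemma}\label{lem:cont}
As functions of $t$, the elements of $\cK[\Theta]$ are analytic at every point $t\ne0,t_c$ of the disc $|t|\le t_c$.
\end{Lemma}

\begin{proof}
At $\hbar=0$, equations \eqref{F} and \eqref{R} give
\[
q=t\exp\big(\partial_t^2(t^2F_0)\big),\qquad 1/A=1-c\,\partial_t\big(t^2(1+Q_0)\big).
\]
Thus $q(t)$ has non-negative coefficients. It continues analytically along $[0,t_c)$, so by Pringsheim's theorem $q$ and $Q_0$ converge for $|t|<t_c$. As $A>0$, both $t_c$ and $Q_0(t_c)$ are finite.

We have $Q_0=G_0$, and a partial orientation is Eulerian if and only if it is so on every block. Tutte's block decomposition \cite{Tut} thus gives $1+Q_0=P(\phi)$, where $\phi=tP(\phi)^2$ and $P$ has non-negative coefficients. Differentiating on $[0,t_c)$ shows that $t_c(P^2)'(\phi(t_c))\le1$.

Let $|t|\le t_c$ with $t\ne0,t_c$. By aperiodicity, $|\phi(t)|<\phi(t_c)$ and $|q(t)|<q_c$. So $|t(P^2)'(\phi(t))|<1$, and the implicit function theorem shows that $\phi$ is analytic at $t$. Hence so are $Q_0$, $q$, $1/A$ and $1/T=\partial_t\log q$.
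\end{proof}

Put $\Delta=t_c-t$. The estimates below hold in a slit neighbourhood of $t_c$, so the transfer theorem \cite{FO} applies. For $a\notin\{0,-1,\dots\}$, it turns a leading singular term $\Delta^{-a}(-\log\Delta)^b$ into the estimate $t_c^{-n-a}n^{a-1}(\log n)^b/\Gamma(a)$ for the coefficients, and it also transfers $O$-bounds.

\subsection*{The case $\gamma>2$}
Let $\eps_c=-\log q_c$. Then $\eps-\eps_c\sim\sqrt{\Delta/\kappa}$, and each $\sigma^{[g]}$ is a Laurent series in $\sqrt\Delta$. Give $\hbar$ degree $5$ and $\Delta$ degree $4$, so that $\hbar\partial_t$ raises degrees by $1$.

Continue \eqref{reduced} to all orders. Its term in $\hbar^{2g}$ is a polynomial in the derivatives of $\sigma$, with $2g$ derivatives in each monomial and coefficients analytic at $\sigma=\eps_c$. Since $\tau'(\eps)$ starts in degree $2$, induction on $g$ shows that $\sigma-\eps_c$ only has terms of degree at least $2$. Let $U$ be its part of degree $2$. By \eqref{m}, $\sm(\eps_c)=\kappa/12$. So the part of degree $4$ in \eqref{reduced} is $U^2-\hbar^2U_{tt}/6=\Delta/\kappa$, which gives
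\[
U=\sum_g\hbar^{2g}u_g\,\kappa^{(g-1)/2}\Delta^{(1-5g)/2}.
\]
The recurrence $2u_{g+1}=\frac{25g^2-1}{24}u_g-\sum_{j=1}^gu_ju_{g+1-j}$ shows that $u_g<0$ for $g\ge1$.

By \eqref{bracket}, $\log B$ is a constant plus terms of degree at least $2$. So the last term of \eqref{F} has degree at least $4$, and the part of degree $2$ in \eqref{F} is $-U$. Transfer gives the estimate of Theorem~\ref{thm:asy}(ii), both for $Q_g$ and for $2t\partial_tH_g$. By Proposition~\ref{prop:bij}, it holds for $G_g$ too.

\subsection*{The case $0\le\gamma\le2$}
Put $L=4\pi\alpha/\eps$. All estimates hold as $\operatorname{Re}L\to\infty$, uniformly for bounded $\operatorname{Im}L$, so Cauchy's formula allows us to differentiate them.

Let $\sh(s)=h(e^{-s})$, whose Fourier transform is $\pi\sinh(\beta x)/(\sin\beta\sinh\pi x)$. Poisson summation gives
\[
\Phi(L):=\eps S_0=\sum_{j\in\mathbb Z}\int\sh(s)e^{ijLs/2\alpha}ds=\frac\beta{\sin\beta}+\frac{2\pi}{\sin\beta}\sum_{j\ge1}\frac{\sinh(j\beta L/2\alpha)}{\sinh(j\pi L/2\alpha)},
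\]
with a limit understood if $\beta=0$. By \eqref{order0}, $2c^2t=1/\Phi+L\Phi'/\Phi^2$. This yields the stated value of $t_c$. It also shows that
\[
\mu:=\int_t^{t_c}\eps\,dt=-\frac{2\pi\alpha\,\Phi'}{c^2\Phi^2}=\mathrm{const}\cdot L^pe^{-L}\big(1+O(1/L)\big)=\eps\Delta\big(1+O(1/L)\big),
\]
where the constant is positive, $p=0$ if $\gamma<2$, and $p=1$ if $\gamma=2$. In particular $L$ is an analytic function of $t$ in a slit neighbourhood of $t_c$, and $L\sim-\log\Delta$.

\medskip\noindent\emph{A change of variable.}
Let $\mathcal E(t)=-\mu+O(\hbar^2)$ be a primitive of $\sigma$ that is even in $\hbar$, and let $t=\cX(e)$ be its formal inverse. Define
\[
\Lambda(e)=4\pi\alpha\,\cX'(e)=L+O(\hbar^2),\qquad\psi(e)=y(\cX(e))\,\cX'(e)=\frac1{c\Phi}+O(\hbar^2).
\]
Their coefficients are viewed as functions of $L$ through $e=-\mu$. Put
\[
M_j(e,s)=\psi(e+\tfrac{\hbar s}2)\,\psi(e-\tfrac{\hbar s}2)\exp\Big(\frac{ij}{2\alpha}\int_{-s/2}^{s/2}\Lambda(e+\hbar v)\,dv\Big),
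\]
and define $I_j$ by $\psi I_j=\int\sh(s)M_j(e+\hbar s/2,s)\,ds$.

Let $s_k=(\mathcal E(t+k\hbar)-\mathcal E(t))/\hbar$. The first equation of \eqref{system}, and the first difference of the second, are
\[
c\sum_{k\in\mathbb Z}y(t+k\hbar)\,\sh(s_k)=1,\qquad-y(t)\sum_{k\in\mathbb Z}y(t+k\hbar)\,\sh'(s_k)=\hbar.
\]
For real $L$, apply Poisson summation to each coefficient in $\hbar$, and take $s=s_k$ as the variable of integration. The first equation becomes
\begin{equation}\label{P1}
c\sum_{j\in\mathbb Z}I_j=1.
\end{equation}
Differentiating \eqref{P1} in $e$ and integrating by parts turns the second into $2\pi i\sum_jj\psi I_j=\hbar$. Since $\psi I_{-j}=\int\sh(s)M_j(e-\hbar s/2,s)\,ds$, this integrates to
\begin{equation}\label{P2}
2\pi i\sum_{j\ge1}j\int\sh(s)\int_{-s/2}^{s/2}M_j(e+\hbar v,s)\,dv\,ds=e+C(\hbar).
\end{equation}
The constant $C(\hbar)$ is even, and $C(0)=0$ by the formula for $\mu$.

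\medskip\noindent\emph{The leading terms.}
Put $\eta=\hbar/\mu$ and $\nabla=\hbar\partial_e=\eta(1+O(1/L))\partial_L$. Let $\cB$ be the ring of formal series in $\eta$ whose coefficients are $O(1)$, and let $\equiv$ denote equality modulo $L^{-1}\cB$. The operator $\nabla$ preserves both $\cB$ and $L^{-1}\cB$, and $\nabla^rL\equiv(r-1)!\,\eta^r$ for $r\ge1$.

The terms $j\ne0$ of \eqref{P1} and \eqref{P2} expand into sums
\[
\sum_{j\ge1}j^a\int\sh(s)\,s^re^{ijLs/2\alpha}ds.
\]
By the explicit Fourier transform, these extend to complex $L$, are $O(\mu)$, and are dominated by $j=1$. Increasing $r$ by one multiplies them by $2i\alpha+O(1/L)$.

Divide \eqref{P2} by $\mu$. At order $\hbar^{2g}$, the two equations form a linear system for the new coefficients of $\psi$ and $\Lambda$, with matrix
\[
\begin{pmatrix}c\Phi&\Phi'/\Phi\\-2c\Phi&-\Phi''/\Phi'\end{pmatrix}.
\]
This matrix has an invertible limit, and by induction the right side is $O(\mu^{-2g})$. Hence $\psi$ and $\Lambda-L$ belong to $\cB$.

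Now reduce modulo $L^{-1}\cB$. Equation \eqref{P1} becomes $c\big(\int\sh(s)e^{s\nabla}ds\big)\psi\equiv1$, so $\psi$ is congruent to a constant. In \eqref{P2}, only $j=1$ survives, and $s$ may be replaced by $2i\alpha$ in the polynomial factors. With $\cT=\sin(\alpha\nabla)/(\alpha\nabla)$, the result is
\[
(e^L\cT e^{-L})\,e^{L-\cT\Lambda}\equiv1.
\]
But $e^L\nabla e^{-L}\equiv\nabla-\eta=\mu^{-1}\nabla\mu$, and $\cT$ fixes the linear function $\mu$. Therefore $e^{L-\cT\Lambda}\equiv1$, that is,
\begin{equation}\label{Lambda}
\Lambda\equiv\frac{\alpha\nabla}{\sin\alpha\nabla}\,L.
\end{equation}

\medskip\noindent\emph{Back to the variable $t$.}
The leading term of $\cX'$ is $L/4\pi\alpha$, while $[\hbar^{2g}]\cX=O(\mu^{1-2g})$ for $g\ge1$. Formal inversion gives $\mathcal E(t)+\mu\in\mu L^{-1}\cB$, so that $4\pi\alpha/\sigma(t)\equiv\Lambda$. As $\hbar\partial_t=\eps\nabla$, we get
\begin{equation}\label{sigma}
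-4\pi\alpha\,\frac{\sigma-\eps}{\eps^2}\equiv\Lambda-L,\qquad-4\pi\alpha\,\frac{(\hbar\partial_t)^r\sigma}{\eps^{r+2}}\equiv\nabla^r\Lambda\quad(r\ge1).
\end{equation}

By modularity, a polynomial of weight $w$ in $E_2,E_4,E_6$ with value $a_0$ at $q=0$ equals $(2\pi i/\eps)^w(a_0+O(\eps))$. For the averages in the Bloch--Okounkov theorem, $a_0$ is the value at the empty partition. Inside an average we may thus replace each $\eps^{r+1}p_r/r!$ by $[z^{r+1}]\frac{\pi z}{\sin\pi z}$, with an error $O(\eps)$. Insert \eqref{sigma} into \eqref{bracket}, whose prefactor contributes $\frac{\pi^2}6\nabla L$ to $4\pi\alpha\nabla\log B$. We find
\[
\frac{4\pi\alpha}{\eps^2}\,\hbar^2\partial_t^2\log B\equiv\Big(\frac{\pi\nabla}{\sin\pi\nabla}-1\Big)\Lambda.
\]
Together with \eqref{F}, \eqref{Lambda} and \eqref{sigma}, this gives
\[
\frac{4\pi\alpha}{\eps^2}\,\partial_t^2\sum_{g\ge1}\hbar^{2g}t^{2-2g}F_g\equiv\Big(\frac{\pi\nabla}{\sin\pi\nabla}\,\frac{\alpha\nabla}{\sin\alpha\nabla}-1\Big)L.
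\]
Since $C_g>0$, we conclude that
\[
\partial_t^2(t^{2-2g}F_g)\sim\frac{(2g-1)!\,C_g}{(4\pi\alpha)^{2g-1}}\,\frac{L^{2g-2}}{\Delta^{2g}}\qquad(g\ge1).
\]
For $g=0$, equation \eqref{F} gives $\partial_t^3(t^2F_0)\sim-\eps_t\sim4\pi\alpha/(L^2\Delta)$. Transfer now proves the estimate for $Q_g$ in Theorem~\ref{thm:asy}(i).

\section{The number of general Eulerian orientations}\label{sec:general}

It remains to show that annuli are rare when $0\le\gamma\le2$ and $g\ge1$. In this section we omit the factor $t_c^{-n}$ from all estimates. Thus $[t^n]F_g$ is of order $n^{2g-3}(\log n)^{2g-2}$. We first count maps with leaves, which arise when we cut along a cycle of odd period.

\begin{Lemma}\label{lem:leaves}
For $g\ge0$ and $j\ge1$, we have $[t^n]W_{g,j}=O(n^{2g+2j-3-1/5})$.
\end{Lemma}

\begin{proof}
Insert $\exp(\sqrt b\,\tr(X+X^\dagger))$ into $Z_N^{(1)}$. Its logarithm becomes $\sum b^jN^{2-2g-j}W_{g,j}(N\hbar)$, and the Gaussian integral over $X$ replaces $K$ by $Ke^{b/\xi}$. This operator is diagonalised as before. It satisfies a rank one condition with $\xi$, and hence also with $\xi^{-1}$. Put $w_n=(\xi^{-1})_{nn}$. As in \eqref{cauchy}, $(\xi^{-1})_{mn}(\xi^{-1})_{nm}=c\,w_mw_nh(r_{mn})$, so \eqref{pert} gives
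\[
\partial_b\log\lambda_n=w_n,\qquad\partial_bw_n=c\sum_{m\ne n}w_mw_nh_2(r_{mn}).
\]
At $b=0$, invert finite truncations of the Cauchy matrix \eqref{cauchy} and pass to the limit:
\[
w_n=\frac1{y_n}\prod_{m\ne n}\frac{1+\gamma r_{mn}+r_{mn}^2}{(1-r_{mn})^2}.
\]
These equations interpolate as in Proposition~\ref{prop:system}. We obtain series $w$ and $\sigma$, now depending on $b$, with
\begin{equation}\label{flow}
\partial_b\sigma=-\hbar\partial_tw,\qquad\partial_bw=c\,\cS\,\hbar\partial_tJ_2[w].
\end{equation}
Equations \eqref{F} and \eqref{bracket} still hold, with $F_g$ replaced by $\sum_j(b\hbar/t)^jW_{g,j}$.

Let $\cC$ be the ring of formal series in $\eta$ and $b\eta\Theta^2$ in which each coefficient is bounded by some power of $L$. It contains $\cJ$. Jacobi's imaginary transformation gives $\Theta^2\sim\mathrm{const}\cdot L^{-2}e^{(1-\alpha/\pi)L}$, so $\hbar\partial_t\cC\subset\eta\,\cC$.

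At $b=0$, Section~\ref{sec:quartic} shows that $\sigma$ and $1/y$ lie in $\cC$. Moreover $wy/\Theta^2\in\cC$ by Taylor's formula, since
\[
r\frac d{dr}\log\frac{1+\gamma r+r^2}{(1-r)^2}=c\,h_2(r).
\]
By \eqref{flow} and induction on the power of $b$, we have $\sigma\in\cC$ and $w\in\Theta^2\cC$. So the right side of \eqref{F} lies in $\cC$. For some constant $C$, it follows that
\[
\partial_t^2(t^{2-2g-j}W_{g,j})=O\big(L^C\Delta^{-2g-2j+j\alpha/\pi}\big).
\]
The same induction shows that this function lies in $\cK[\Theta]$. Since $\alpha/\pi\ge1/4$, Lemma~\ref{lem:cont} and transfer complete the proof.
\end{proof}

\subsection*{Annuli of bounded period}

\begin{Lemma}\label{lem:short}
Fix $\ell_0$. The quartic orientations of genus $g$ with $n$ vertices that have an annulus of period at most $\ell_0$ have total weight $O(n^{2g-3}(\log n)^{2g-4})$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:faces}, the dual has a simple descending cycle of some length $\ell\le\ell_0$. It does not separate the surface, since its total increment is non-zero. Cutting along it gives a map of genus $g-1$ with a source and a sink of degree $\ell$, which can be glued back in at most $\ell$ ways.

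At each quartic vertex, pair up the half-edges. Give weight $1-\gamma/2$ to the crossing pairing and $\gamma/2$ to each of the other two. These weights are non-negative. The pairings that match incoming with outgoing edges have total weight $\gamma$ at an alternating vertex, and $1$ otherwise. So the orientations of a given cut map have total weight at most
\[
\sum_{\text{pairings}}(\text{weight of the pairings})\;2^{\#\text{closed strands}}.
\]

Now replace the source and the sink by small circles crossing their $\ell$ edges. Inside each circle, join consecutive ends in pairs, keeping one leaf if $\ell$ is odd. The sum above does not decrease, and it now equals the total weight of the orientations of the new map, the directions of the leaves being prescribed. The cut map can be recovered from the two leaves if $\ell$ is odd, and from two marked half-edges if $\ell$ is even. The total weight is therefore $O([t^{n+2\ell}]W_{g-1,1})$ or $O(n^2[t^{n+2\ell}]F_{g-1})$, respectively. Both bounds suffice.
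\end{proof}

\subsection*{Annuli of large period}
A \emph{piece} of type $(k,m)$ is a partially oriented map of genus $k$ with exactly $m$ vertices of non-zero excess, called its \emph{ends}. Besides $\gamma$ per undirected edge, it receives a weight $\sqrt{|\ell|}$ for each end of excess $\ell$.

\begin{Lemma}\label{lem:pieces}
The pieces of type $(k,m)$ with $n$ edges have total weight $O(n^{2k-3+m}(\log n)^{2k-2})$.
\end{Lemma}

\begin{proof}
We use Schrijver's inequality \cite{Sch}: \emph{in a multigraph with even degrees $d_v$, the proportion of orientations that are Eulerian is at least $\prod_v2^{-d_v}\binom{d_v}{d_v/2}$.} Each factor with $d_v>0$ is at least $(2d_v)^{-1/2}$.

Fix the map, its ends and its undirected edges. Let $d_1,\dots,d_m$ be the degrees of the ends in the graph of directed edges. An even number $2j$ of them are odd; join those ends in pairs by $j$ new edges.

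At every other vertex, of degree $d$ say, an orientation with excess $0$ is compatible with exactly $(d/2)!$ pairings of the half-edges. Once all these pairings are fixed, the strands are oriented independently, and the open strands form a multigraph on the ends. Apply Schrijver's inequality to this multigraph. Among the orientations with excess $0$ away from the ends, a proportion at least $\prod_i(4d_i)^{-1/2}$ is Eulerian.

The weight of the ends is at most $\prod_i\sqrt{d_i}$. So the weighted number of orientations is at most $2^m\prod_id_i$ times the number of Eulerian ones. The factor $\prod_id_i$ is accounted for by marking a corner at each end. Cut each new edge into two pendant edges, placed in the marked corners. We obtain a partial orientation of genus $k$ with $n+2j$ edges, $2j$ leaves and $m-2j$ marked corners. By Proposition~\ref{prop:bij}, the total weight is $O\big(\sum_jn^{m-2j}[t^{n+j}]W_{k,j}\big)$. Now use Section~\ref{sec:quartic} for $j=0$ and Lemma~\ref{lem:leaves} for $j\ge1$.
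\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:gen} and \ref{thm:asy}]
Consider a quartic orientation with at least one annulus. Close each boundary of each annulus with a disc, and dualise. The components of the red graph become pieces, of types $(k_i,m_i)$ with $m_i\ge2$, whose ends are matched in pairs. Euler's formula gives
\begin{equation}\label{euler}
\sum_i(2k_i-2+m_i)=2g-2.
\end{equation}
By Lemma~\ref{lem:faces}, the weights of the ends account for all ways of filling the annuli.

Call the pieces of type $(0,2)$ \emph{cylinders}. By Lemma~\ref{lem:pieces}, those with $n$ edges have weight $O(1/(n\log^2n))$, which is summable. Choose $\ell_0$ so that the generating function $V$ of cylinders with more than $\ell_0$ edges satisfies $V(t_c)\le1/2$. By Lemma~\ref{lem:short}, we may assume that all periods exceed $\ell_0$. Then every cylinder has more than $\ell_0$ edges. A chain of $r$ cylinders with $n$ edges in total contains one with at least $n/r$ edges. Hence
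\[
[t^n]\sum_{r\ge1}V^r=O\Big(\sum_{r\ge1}\frac{r^2\log^2(2r)}{2^r\,n\log^2n}\Big)=O\Big(\frac1{n\log^2n}\Big).
\]

If $g=1$, all pieces are cylinders and they form a ring, so this bounds the total weight.

If $g\ge2$, the other pieces are linked by $p\ge1$ chains of cylinders, possibly empty. By \eqref{euler}, there are finitely many choices for their types and for the links between them. Each of these pieces has $2k_i-3+m_i\ge0$, and they satisfy $\sum(2k_i-2)=2g-2-2p$. The convolution of their bounds from Lemma~\ref{lem:pieces} is therefore $O(n^{2g-3}(\log n)^{2g-2-2p})$. Convolving further with the chains does not change this order.

In all cases, orientations with an annulus have weight $O(n^{2g-3}(\log n)^{2g-4})$. By Proposition~\ref{prop:bij},
\[
[t^n]G_g=\big(1+O(1/\log^2n)\big)\,[t^n]Q_g.
\]
This completes the proof of Theorem~\ref{thm:asy}. Theorem~\ref{thm:gen} is the case $\gamma=0$, where $\alpha=\pi/4$ and $t_c=1/(4\pi)$.
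\end{proof}

\section{Relationship with earlier results and further problems}

\subsection*{The planar case and the physics predictions}
At $\hbar=0$, equation \eqref{R} reads $3R=2t/A+S_1/A^2$, and $cS_1=D\log\Theta$. Hence
\[
t-ct^2(1+Q_0)=\frac{D\log(A\Theta)}{3cA^2}=\frac{\cos^2\alpha}{96\sin^4\alpha}\,\frac{\vt(\alpha)^2}{\vt'(\alpha)^2}\left(\frac{\vt'''(0)}{\vt'(0)}-\frac{\vt'''(\alpha)}{\vt'(\alpha)}\right).
\]
This is Theorem~3 of \cite{BEZ}, obtained here without a one-cut lemma. For $g=0$ and $\gamma\in\{0,1\}$, Theorem~\ref{thm:asy} agrees with the estimates of \cite{BE20}.

The constants $C_g$ are those found by Gross and Klebanov \cite{GK} for the string of central charge $1$ on a circle of radius $\alpha/\pi$. This is the radius predicted for the six-vertex model by Dalley and Kostov \cite{Dal,Kos}. For $\gamma>2$, we recover instead the Painlev\'e~I constants that govern maps without orientations \cite{BC,GLM}.

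\subsection*{Further questions}
For $g\ge1$, we have determined $G_g$ only asymptotically. An exact formula on the torus would follow from the generating function of cylinders of each period, which we do not know. It would also be interesting to count general Eulerian orientations of genus $g$ by edges and vertices, as was done on the sphere in \cite{BE25}.

\end{document}
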